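# Node-Max-Cut is tightly PLS-complete for maximum degree four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Node-Max-Cut is the special case of Max-Cut in which the vertices carry weights and each edge weighs the product of the weights of its endpoints. Fotakis et al. (ICALP 2020) proved that finding a cut that no single flip improves is PLS-complete for this problem. Their result gives no bound on the degree, and their reduction is not known to be tight. We remove both limitations: Node-Max-Cut is PLS-complete under a tight reduction on graphs of maximum degree four. The degree is optimal, since local search takes polynomially many steps for maximum degree three. As a consequence, it is PSPACE-hard to find an equilibrium reachable from a given state in weighted congestion games with identity latencies, even if every player has two strategies of at most four resources.

## 1 Introduction

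The Flip algorithm for Max-Cut repeatedly moves one vertex to the other side of the cut, as long as this increases the weight of the cut. In *Node-Max-Cut*, every vertex $v$ has a weight $w_v>0$, and the edge $uv$ has weight $w_uw_v$. A vertex then moves if its neighbors on its own side are heavier in total than its neighbors on the other side. We write Max-Cut/Flip and Node-Max-Cut/Flip for the problems of finding a cut in which no such move exists.

For arbitrary edge weights much is known. Schäffer and Yannakakis [SY91] proved that Max-Cut/Flip is PLS-complete under *tight* reductions. Tightness has two further consequences. First, the problem has the *all-exp* property: from some initial cuts, every run of the Flip algorithm is exponentially long. Second, it is PSPACE-hard to find a local optimum that can be reached from a given cut. Poljak [Pol95] showed that every run has polynomial length for maximum degree three. For maximum degree four, Monien and Tscheuschner [MT10] proved the all-exp property, and Michel and Scott [MS24] gave a simpler proof. Elsässer and Tscheuschner [ET11] obtained PLS-completeness for maximum degree five. The PLS-completeness for degree four is listed as open in [KV26, HHH26].

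Vertex weights are much more restrictive, because a vertex has the same influence on all of its neighbors. This is the situation in weighted congestion games with identity latencies, and in minority processes with weighted agents. Papp and Wattenhofer [PW19] showed that such processes can take exponentially many steps even under the best schedule. Fotakis, Kandiros, Lianeas, Mouzakis, Patsilinakos, and Skoulakis [FKL+20] proved that Node-Max-Cut/Flip is PLS-complete, and used this to prove the hardness of congestion games with identity latencies. To our knowledge, it has remained open whether the problem is PLS-complete for any constant degree, and whether it is tightly PLS-complete for any degree.

In this paper, we answer both questions. Our first result determines the degree at which the problem becomes hard.

**Theorem 1.** *Node-Max-Cut/Flip is PLS-complete on graphs of maximum degree four.*

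By Poljak's result, the degree cannot be lowered unless every problem in PLS can be solved in polynomial time. As a special case, Theorem 1 covers Max-Cut/Flip for degree four.

The proof has two ingredients. The first is a gadget of degree three, called a *link*, that carries a bit between two vertices of arbitrary weights (see Section 3.2). It serves the same purpose as the leverage gadget of [FKL+20]. The second is a way to verify a solution with vertices of degree four (see Section 4). We evaluate a branching program along odd cycles whose weights are almost equal, so that a very weak force suffices to start or to cancel an evaluation. The use of a weak circuit to break ties among heavy vertices is taken from [ET11], and our circuits with geometrically decreasing weights follow [SY91].

Our second result concerns the runs of the Flip algorithm.

**Theorem 2.** *Node-Max-Cut/Flip is tightly PLS-complete on graphs of maximum degree four. In particular, on these graphs it has the all-exp property, and it is PSPACE-hard to find a local optimum that can be reached from a given cut.*

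For the proof we add a second network, which performs local search on the original instance step by step, whatever the order of the flips (see Section 5). The idea of driving a circuit by an exponential counter is from [MT10], and our counter adapts the recursion of [MS24].

**Corollary 3.** *The statements of Theorem 2 hold for pure Nash equilibria and improving moves in weighted congestion games with identity latencies. This is true even if each player has two strategies of at most four resources, and each resource is available to only two players.*

*Proof.* Take a player of weight $w_v$ for each vertex $v$, and resources $(e,0)$ and $(e,1)$ for each edge $e$. For $b\in\{0,1\}$, strategy $b$ of player $v$ is $\{(e,b):v\in e\}$. Its cost is $\deg(v)\,w_v$ plus the total weight of the neighbors of $v$ that play $b$. Hence the improving moves are exactly the improving flips. ∎

## 2 Preliminaries

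### 2.1 Local search problems and tight reductions

We use the class PLS as defined in [JPY88]. A *PLS-reduction* from $P$ to $Q$ is a pair $(h,g)$ of polynomial-time computable functions. The function $h$ maps an instance $I$ of $P$ to an instance $h(I)$ of $Q$. The function $g$ maps solutions of $h(I)$ to solutions of $I$, and it maps local optima to local optima. The *transition graph* of an instance has an arc from each solution to each of its better neighbors.

**Definition 4** ([SY91])**.** A PLS-reduction is *tight* if for every instance $I$ there is a set $\mathcal R$ of solutions of $h(I)$ with the following properties.

1. $\mathcal R$ contains all local optima of $h(I)$.
2. Given a solution $y$ of $I$, one can compute in polynomial time some $q\in\mathcal R$ with $g(q)=y$.
3. Suppose the transition graph of $h(I)$ has a path from $q\in\mathcal R$ to $q'\in\mathcal R$ with no inner vertex in $\mathcal R$. Then $g(q)=g(q')$, or the transition graph of $I$ has an arc from $g(q)$ to $g(q')$.

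We use the following facts from [SY91, PSY90]. Tight reductions compose. Max-Cut/Flip with nonnegative integer weights is tightly PLS-complete. Every tightly PLS-complete problem has the all-exp property, and finding a local optimum reachable from a given solution is PSPACE-hard for it.

### 2.2 Max-Cut/Flip

For the rest of the paper, fix an instance $I$ of Max-Cut/Flip with $n$ vertices and nonnegative integer edge weights. Its solutions are the strings $y\in\{0,1\}^n$. We write the value $f(y)$ as a binary number with $m$ bits, the most significant bit first. Let $\operatorname{next}(y)$ be obtained from $y$ by the first improving flip, and let $\operatorname{next}(y)=y$ if there is none. Both $f$ and $\operatorname{next}$ have Boolean circuits that can be constructed in polynomial time.

Node-Max-Cut/Flip is a special case of Max-Cut/Flip, so it lies in PLS. We use positive rational weights, which can be scaled to integers at the end. Powers of two and of four may have negative exponents.

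## 3 Networks and gadgets

### 3.1 Networks

A *network* is a vertex-weighted graph in which every vertex has a *polarity*, $+$ or $-$, and a *threshold* $\theta_v$. A *state* gives every vertex a value $x_v\in\{0,1\}$. We call $v$ *on* if $x_v=1$, and *off* otherwise.

An edge is *positive* if its ends have different polarities, and *negative* otherwise. From a neighbor $u$, the vertex $v$ *receives* $x_u$ if $uv$ is positive, and $1-x_u$ if $uv$ is negative. The *load* of $v$ is the total weight of the neighbors from which it receives $1$. The vertex *wants* the value $1$ if its load exceeds $\theta_v$, and the value $0$ if its load is below $\theta_v$. It *can flip* if it wants the value that it does not have. A state is *stable* if no vertex can flip.

A vertex is *plain* if its threshold is half the total weight of its neighbors, and *biased* otherwise. We require degree at most four for plain vertices, and at most three for biased vertices.

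**Lemma 5.** *Every network can be extended in polynomial time to a Node-Max-Cut instance of maximum degree four, with a set of* normal *cuts that correspond bijectively to the states. Every locally optimal cut is normal. In a normal cut, the improving flips are exactly the flips that are possible in the corresponding state.*

*Proof.* Put $v$ on side $x_v$ if its polarity is $+$, and on side $1-x_v$ otherwise. Then $uv$ is cut if and only if $v$ receives the value $x_v$ from $u$. So plain vertices already behave as required.

Let $v$ be biased, and let $S$ be the total weight of its neighbors. Give $v$ a new neighbor $\ell_v$ of weight $|S-2\theta_v|$. Suppose that $v$ always receives $1$ from $\ell_v$ if $\theta_v<S/2$, and $0$ otherwise. Then the rule of a plain vertex at $v$ becomes the rule with threshold $\theta_v$.

It remains to fix the sides of the vertices $\ell_v$. Let $p$ be their number, and let $K$ exceed all weights used so far. Add a path $b_0,\dots,b_{2p}$, where $b_i$ has weight $(2p+1-i)K$, and call the side of $b_0$ side $0$. Join the $i$-th vertex $\ell_v$ to $b_{2i-1}$ or to $b_{2i}$. For $i\geq1$, the vertex $b_{i-1}$ outweighs all other neighbors of $b_i$ together. Likewise, the neighbor of $\ell_v$ on the path outweighs $v$.

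Call a cut normal if the path alternates between the sides and every $\ell_v$ is opposite to its neighbor on the path. Then every local optimum is normal, and in a normal cut no new vertex has an improving flip. The choice between $b_{2i-1}$ and $b_{2i}$ puts $\ell_v$ on the required side. ∎

### 3.2 Links

The *strength* of an edge $uv$ is $w_uw_v$. A *link* from $u$ to $v$ is a set of new plain vertices. It is attached to the rest of the network by one edge between $u$ and its *first* vertex, and one edge between its *last* vertex and $v$. The strength of the latter edge is the *strength* of the link, and the sign of this edge is the *sign* of the link. The strength of the former edge is the *recoil* of the link. This edge and all edges inside the link are positive.

**Lemma 6.** *Let $u$ and $v$ have arbitrary weights and polarities, and let $J>0$. For either sign, one can construct in polynomial time a link from $u$ to $v$ of strength $J$ and of that sign, such that the following holds.*

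1. *The recoil is at most $64J$. It equals $16J$ if $J$ is a power of four and $w_u$ is a power of two.*
2. *In a stable state, all vertices of the link have the value $x_u$.*
3. *Suppose all vertices of the link have the value $s$. If $x_u=s$, then none of them can flip. If $x_u=1-s$ and $u$ does not flip, then every maximal flip sequence in the link flips each vertex exactly once, and the last vertex at the end. Both statements hold however $x_v$ changes.*

*Proof.* Let $P$ be the power of four with $8J<P\leq32J$. We build the link in layers, and first assign *nominal* weights. We say that the construction is at $(a,b)$ if the current layer is a single vertex of nominal weight $b$, whose predecessors have total nominal weight $a$. We always have $ab=P$.

Let $a_0$ be the largest power of two that is at most $w_u$, and regard it as the nominal weight of $u$. The first vertex has nominal weight $P/a_0$, so we start at $(a_0,P/a_0)$. We use two operations.

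- Operation $\mathsf S$ appends a vertex of nominal weight $a$. It leads to $(b,a)$.
- Operation $\mathsf D$ appends two parallel paths, each with two vertices of nominal weights $a/2$ and $b$, in this order. It joins their ends to one vertex of nominal weight $a/2$, and then appends a vertex of nominal weight $2b$. It leads to $(a/2,2b)$.

The sequence $\mathsf{SDS}$ leads to $(2a,b/2)$. Using $\mathsf D$ and $\mathsf{SDS}$, we first move to $(\sqrt P,\sqrt P)$. Here we may apply $\mathsf S$ once, which changes only the parity of the number of layers. We then move to $(P/b_1,b_1)$, where $b_1$ is the power of two with $2w_v<b_1\leq4w_v$. Finally, we append the last vertex, with weight $J/w_v$. Polarities alternate from layer to layer, so the optional operation gives the link the desired sign.

Let $k$ be the number of layers. It is linear in the bit lengths of $J$, $w_u$, and $w_v$. For $i<k$, the weight of a vertex in layer $i$ is its nominal weight times $1-(i-1)/(2k)$. These factors decrease strictly and lie in $(1/2,1]$. The recoil is $w_uP/a_0$, which proves statement 1.

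We claim that the predecessors of each link vertex are strictly heavier in total than its successors. In the layers below $k-1$, the two nominal totals are equal, so the claim follows from the decreasing factors. In layer $k-1$, the predecessor weighs more than $P/(2b_1)>J/w_v$. In layer $k$, it weighs more than $b_1/2>w_v$.

Hence a vertex whose predecessors agree wants their value, which gives statement 2. If a vertex has two predecessors, then they have equal weights. While they disagree, the vertex wants the value of its only successor, and this successor cannot flip before the vertex does. So in the situation of statement 3, a vertex can flip exactly when all its predecessors have flipped, and it cannot flip back. ∎

### 3.3 Circuits

**Lemma 7.** *For every Boolean circuit $\Gamma$ there is a number $\kappa\geq2^{-O(|\Gamma|)}$ with the following property. Let $J>0$. Choose a vertex for each input and each output of $\Gamma$, and prescribe a strength of at most $\kappa J$ for each output. Then one can extend the network in polynomial time such that:*

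- *each input vertex gets one outgoing link, with recoil at most $J$;*
- *each output vertex gets one incoming link, with the prescribed strength;*
- *in every stable state, the output vertices receive through these links the result of $\Gamma$ on the values of the input vertices.*

*Proof.* Rewrite $\Gamma$ with constants, AND gates with two inputs and one output, and forks with one input and at most two outputs. Wires may be negated, and no wire joins an input directly to an output. Number the gates $1,\dots,s$ in topological order. Put $J_i=1000^{-i}J$ and $\kappa=1000^{-s-1}$.

Each gate is a vertex of weight $1$, and each wire is a link of the appropriate sign. The links entering gate $i$ have strength $J_i$. Each link leaving it has recoil at most $64J_{i+1}<J_i/10$. Forks are plain, AND gates have threshold $3J_i/2$, and constants have a threshold below or above all possible loads. By Lemma 6, every gate has the correct value in a stable state. ∎

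## 4 PLS-completeness for maximum degree four

In this section, we construct a network, the *certifier*, whose stable states encode local optima of $I$.

It has $m$ *levels*. Level $j$ stores a candidate solution and has an *accept vertex* $A_j$, whose value we denote by $r_j$. We read $r=r_1\cdots r_m$ as a binary number. In a stable state, $r_j=1$ will certify that the value of the candidate begins with the bits $r_1\cdots r_j$. A controller looks for a solution of value larger than $r$ and offers it to the appropriate level. We will show that no state in which such an offer is made is stable.

The construction uses scales $1=W_1>\dots>W_m$ and small numbers $\delta_0,\delta_1,\delta_2,\varepsilon$. They are fixed in Section 4.4.

### 4.1 Branching programs

Fix a circuit for $f$. The *witness* $z(y)\in\{0,1\}^\nu$ consists of $y$, followed by the values of all gates on input $y$.

A *branching program* is an acyclic digraph with one source and two sinks, *accept* and *reject*. Every other node $d$, including the source, tests a variable and has two outgoing arcs $(d,0)$ and $(d,1)$. An assignment of the variables determines a path from the source to a sink.

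For level $j$, we use a program of polynomial size in the variables $z_1,\dots,z_\nu$ and $r_1,\dots,r_{j-1}$. It begins with a *scan*, which tests each of $z_1,\dots,z_\nu$ and continues at the same node for both outcomes. It then checks the gates one after another, and finally checks the first $j$ output bits. It accepts if and only if $z=z(y)$ for some $y$ such that $f(y)$ begins with $r_1\cdots r_{j-1}1$.

### 4.2 Rings

Fix a level $j$ and write $W=W_j$. The *ring* of the level has a *start vertex* $s$, and a *port* for each arc of the program.

For a node $d$, let $e_1,\dots,e_k$ be the ports of the arcs entering $d$. For the source, let $k=1$ and $e_1=s$. Add a path $c_1,q_1,\dots,c_k,q_k$, and join $e_i$ to $c_i$ for each $i$. Then continue as follows.

- If $d$ tests a variable, join $q_k$ to a new vertex $g_d$, and join $g_d$ to the ports of $(d,0)$ and $(d,1)$.
- If $d$ is the accepting sink, join $q_k$ to the accept vertex $A_j$.
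- If $d$ is the rejecting sink, call $q_k$ the *return vertex*, and join it to $s$.

The vertices $c_i$, $g_d$, and $A_j$ have polarity $+$. The others have polarity $-$. So all edges are positive, except for the edge between the return vertex and $s$. We direct the edges in the direction of the computation, with this last edge pointing to $s$.

Let $N$ be an upper bound on the number of ring vertices in every level. Ignoring the edge into $s$, number the vertices $0,1,\dots$ in topological order, starting with $s$. Vertex number $i$ has weight
$$
\bigl(1-i\varepsilon\bigr)W \ \text{ if its polarity is } -,\qquad \bigl(1+(N-i)\varepsilon\bigr)W \ \text{ if its polarity is } +.
$$
All these weights will lie between $0.9W$ and $1.1W$. For every ring vertex other than $s$, each predecessor is strictly heavier than each successor.

Every port has one further neighbor, its *lock*, of weight $2W$. If $d$ tests $r_i$, then the lock of the port $(d,b)$ is the last vertex of a link, through which the port receives $1$ if and only if $r_i=b$. The other locks are defined in Section 4.3. A lock is *open* if its port receives $1$ from it.

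The vertices $s$ and $A_j$ are plain. The vertex $s$ has an incoming *control link* of strength $\delta_2$. The vertex $A_j$ has two outgoing links, whose first vertices weigh less than $0.9W$ together. The threshold of each $c_i$, $q_i$, and $g_d$ lies strictly between the weight of its heaviest successor and that of its lightest predecessor. A port with predecessor weight $\alpha$ and successor weight $\beta$ has threshold $2W+(\alpha+\beta)/2$.

**Lemma 8.** *In a stable state, the following holds.*

1. *A port is on if and only if its predecessor is on and its lock is open.*
2. *Each $c_i$, each $q_i$, and $A_j$ is on if and only if one of its predecessors is on. The same holds for $g_d$, provided that its two ports are not both on.*
3. *If $s$ and the return vertex have the same value, then $s$ has the value that it receives from its control link.*

*Proof.* With a closed lock, the load of a port is at most $\alpha+\beta$, which is below the threshold. With an open lock, the predecessor decides, because $\alpha>\beta$. This proves statement 1. Statement 2 is immediate from the thresholds.

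For statement 3, the successor of $s$ has the value $x_s$ by statement 2. So $s$ receives $x_s$ from its successor, and $1-x_s$ from the return vertex. The weights of these two vertices differ by at most $2N\varepsilon W$. By the choice of $\varepsilon$ in Section 4.4, this is less than the weight $\delta_2/W$ of the last vertex of the control link. Hence this vertex decides. ∎

### 4.3 Chains

Let $H=4NW$. Each variable $z_i$ of the level is the value of a plain *root* of weight $H$ and polarity $+$. For $i\leq n$, the level also has a *copy vertex* for $z_i$, of weight $W$ and polarity $-$.

For $b\in\{0,1\}$, the *clients* of $(i,b)$ are the ports $(d,b)$ for which $d$ tests $z_i$. We list them by decreasing topological number. If $b=1$ and $i\leq n$, then we put the copy vertex at the front of the list. Let $p_1,\dots,p_l$ be the resulting list.

The *chain* $(i,b)$ is a path that hangs down from the root. It is
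$$
u,\,u',\,h_1,\,k_1,\,\dots,\,h_l,\,k_l \quad\text{for } b=1,\qquad\qquad u',\,h_1,\,k_1,\,\dots,\,h_l,\,k_l \quad\text{for } b=0 .
$$
The vertex $k_a$ is joined to $p_a$, and it is the lock of $p_a$. The vertices $u'$ and $k_a$ have polarity $+$, and the vertices $u$ and $h_a$ have polarity $-$. So the top vertex of the chain receives $1$ from the root if and only if $z_i=b$. All other edges of the chain, and the edges to the clients, are positive. The weights are
$$
w_u=w_{u'}=H,\qquad w_{k_a}=2W,\qquad w_{h_a}=w_{p_a}+\dots+w_{p_l}.
$$

The *parent* of a chain vertex is its upper neighbor. Its *children* are its lower neighbor and its client, as far as these exist. The parent is always at least as heavy as the children together, with equality at each $k_a$.

Every chain vertex $v$ has a control link of strength $\delta_2$. Let $\gamma=\delta_2/w_v$ be the weight of the last vertex of this link, and let $\alpha$ be the weight of the parent. We put $\theta_v=\alpha+\gamma/2$. Then the vertices $k_a$ are plain and have degree at most four, and the other chain vertices have degree three. Every child will be heavier than $\gamma$. Therefore, in a stable state, the following holds.

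> **(C)** If the control is $1$ and $v$ receives $1$ from its parent, then $v$ is on. If the control is $0$, then $v$ is on if and only if it receives $1$ from its parent and one of its children is on.

Besides its two chains, the root has an incoming link of strength $\delta_1$, and an outgoing link with recoil at most $\delta_1/2$. Let $t_i$ be the bit that it receives through the incoming link. If the tops of both chains are off, then the root receives $0$ from one of them and $1$ from the other, and their weights are equal. This gives the following rule for stable states.

> **(R)** If the tops of both chains are off, then $z_i=t_i$.

The copy vertex receives $r_j$ through a link of strength $\delta_0$. It has an outgoing link with recoil at most $\delta_0/2$, and its threshold is $2W+3\delta_0/(4W)$. So in a stable state, it is on if and only if its lock is open and $r_j=1$.

### 4.4 The controllers

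We add the following circuits by Lemma 7. Let $\kappa\le1$ be the smallest of their constants. It does not depend on any weights. We put
$$
W_{j+1}=\frac{\kappa W_j}{4},\qquad \delta_0=\frac{\kappa W_m^2}{100},\qquad \delta_1=\frac{\kappa\delta_0}{2},\qquad \delta_2=\frac{\kappa\delta_1}{2},\qquad \varepsilon=\frac{\delta_2}{10N}.
$$

**The distributor of level $j$** reads $A_j$ with recoil at most $W_j^2/4$. It supplies the locks that depend on $r_j$ in the later levels, and it supplies $r_j$ to the copy vertices of level $j$. The required strengths are at most $3W_{j+1}^2$ and $\delta_0$, respectively. Both are at most $\kappa W_j^2/4$.

**The first controller** reads all accept vertices and all copy vertices, with recoil at most $\delta_0/2$. It computes the following.

1. If $r=0$, let $y=0^n$. Otherwise, let $y$ be the string in the copy vertices of the last level $j$ with $r_j=1$.
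2. Let $y'=y$ if $f(y)>r$, and let $y'=\operatorname{next}(y)$ otherwise. The *target* is $t=z(y')$.
3. If $f(y')>r$, then the first position $j$ at which $f(y')$ and $r$ differ is the *wanted* level. Otherwise, no level is wanted.

It sends $t_i$ to the root of $z_i$ in every level, with strength $\delta_1$. With the same strength, it sends the target, and a bit for each level that says whether the level is wanted, to new plain vertices of weight $1$.

**The second controller** reads these new vertices and all roots, with recoil at most $\delta_1/2$. It supplies the control links, with strength $\delta_2$.

- The control of every vertex of the chain $(i,b)$ is $1$ if and only if $z_i=t_i=b$.
- The control of the start vertex is $1$ if and only if its level is wanted and $z=t$.

Here $z$ denotes the roots of the level in question.

This completes the certifier. The parameters satisfy all inequalities announced in Sections 4.2 and 4.3. They have polynomially many bits, so the construction takes polynomial time.

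### 4.5 Proof of Theorem 1

Fix a stable state and a level $j$.

**Lemma 9.** *The chain $(i,b)$ has the following properties.*

1. *If $z_i\neq b$, then all its vertices are off.*
2. *If $z_i=t_i=b$, then all its vertices are on.*
3. *If one of its vertices is on, then so are all its vertices above that one.*
4. *If $z_i=b\neq t_i$, then one of its clients is on.*

*Proof.* If $z_i=t_i=b$, then the controls are $1$, and (C) shows from the top down that all vertices are on. In all other cases the controls are $0$, and statements 1 and 3 follow from (C).

In the situation of statement 4, the chain $(i,1-b)$ is off by statement 1. So by (R), the top of the chain $(i,b)$ is on. By (C), every chain vertex that is on has a child that is on. Following such children, we arrive at a client. ∎

**Lemma 10.** *If $s$ is off, then the whole ring is off. If $s$ is on, then the ports that are on are exactly those on the path of the program for $(z,r)$. In this case, $A_j$ is on if the program accepts, and the return vertex is on if it rejects, and the other of these two vertices is off.*

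*Proof.* The lock of a port $(d,b)$ can be open only if the variable tested at $d$ has the value $b$. For the variables $z_i$, this is Lemma 9(1). So the two ports of a node are never both on, and Lemma 8(2) applies to every $g_d$.

We now apply Lemma 8 in topological order. If $s$ is off, then the ring is off. If $s$ is on, then the ports that are on form an initial segment of the path for $(z,r)$. It remains to show that this segment ends at a sink.

Suppose that it ends at a node $d$ that tests a variable of value $b$. Then the lock of $(d,b)$ is closed, so this variable is some $z_i$. By Lemma 9(2) we have $t_i\neq b$. By Lemma 9(4), some client $p$ of $(i,b)$ is on. It is not a copy vertex, because $A_j$ is off. So $p$ is a port that precedes $(d,b)$ on the path. Its lock is open, and lies below the lock of $(d,b)$ in the chain. This contradicts Lemma 9(3). ∎

**Lemma 11.** *If $r_j=1$, then the copy vertices of level $j$ hold a solution whose value begins with $r_1\cdots r_j$.*

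*Proof.* By Lemma 10, the program accepts. So $z$ is the witness of such a solution. Let $i\leq n$. If $z_i=0$, then the lock of the copy vertex is closed by Lemma 9(1). If $z_i=1$, then the port for this outcome in the scan is on, so the lock of the copy vertex is open by Lemma 9(3). In both cases the copy vertex has the value $z_i$. ∎

**Lemma 12.** *Level $j$ is not wanted.*

*Proof.* Suppose that it is wanted. Then $r_j=0$, and $f(y')$ begins with $r_1\cdots r_{j-1}1$. Hence the program accepts $(t,r)$.

Assume first that $s$ is off. Then all ports and all copy vertices of the level are off. By Lemma 9(4) we have $z=t$, so the control of $s$ is $1$. The return vertex is off as well, so Lemma 8(3) says that $s$ is on. This is a contradiction.

Now assume that $s$ is on. Since $r_j=0$, Lemma 10 shows that the program rejects $(z,r)$ and that the return vertex is on. By Lemma 8(3), the control of $s$ is $1$, and hence $z=t$. But the program accepts $(t,r)$, again a contradiction. ∎

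*Proof of Theorem 1.* Consider the solution $y$ that the first controller computes in a stable state. We have $f(y)\geq r$. This is clear for $r=0$, and otherwise it follows from Lemma 11, applied to the last level with $r_j=1$.

By Lemma 12, no level is wanted, so $f(y')\leq r$. This rules out $f(y)>r$. Therefore $y'=\operatorname{next}(y)$ and $f(\operatorname{next}(y))\leq f(y)$. So $y$ is a local optimum of $I$, and the theorem follows from Lemma 5. ∎

## 5 Tightness for maximum degree four

The analysis in Section 4 concerns only stable states, and it says nothing about the path to such a state. In this section, we construct a second network, the *machine*. From a suitable initial state, it iterates the function $\operatorname{next}$ until it reaches a local optimum. We place it next to the certifier, which is needed only for those stable states in which the machine has not produced a local optimum.

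### 5.1 The vertices of the machine

Apart from the vertices inside links, the machine consists of the vertices in the table below. They are joined by directed *connections* and by *weak edges*. A connection is a link or a single edge. Weak edges have strength $1$. Unless stated otherwise, connections and weak edges are positive. The connections will form an acyclic digraph.

We assign strengths in reverse topological order. For a vertex $v$, let $J'$ be the largest strength of a connection leaving $v$, or $J'=1$ if there is none. Latches come in pairs, and for them we take the maximum over the pair. Every connection entering $v$ has strength $J=256J'$, except that $J=16J'$ if $v$ is a wait vertex.

In the table, "in" denotes the bits received through the entering connections, and "weak" the bit received through the weak edge. Further, "out" is the value of the first vertex of the outgoing link.

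| type | entering | other edges | threshold | wanted value |
|---|---|---|---|---|
| relay | 1 | at most 3 edges, at most 2 of them connections | plain | in |
| majority | 3 | 1 link | plain | majority of in |
| merge | 2 | 1 link | $J/2$ | OR of in |
| latch | 1 | 1 link, 1 weak edge | $J+1/2$ | in AND (out OR weak) |
| wait | 1 | 1 link, 1 weak edge | plain | majority of in, out, weak |

The wait vertex is a form of the C-element of asynchronous circuits [MB59].

A connection that is a single edge will lead either from a *split* to one of its two latches, or from a *driver* to a majority vertex. Splits and drivers are relays. The weight of such a relay is the strength of these edges. All other vertices in the table have weight $1$, and weak edges join only such vertices. The single edges and the weak edges together will form a forest, so we can choose polarities that give them any signs we want.

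All strengths and all these weights are powers of four. By Lemma 6, the recoil of each link is therefore exactly $16$ times its strength. At a wait vertex, the recoil equals $J$. At every other vertex, the edges that do not belong to entering connections have total strength at most $35J'<J/4$. This verifies the last column of the table. It also follows that the strengths have polynomially many bits whenever the number of vertices in the table is polynomial.

**Definition 13.** A *line* from $u$ to $v$ is a set of vertices that is attached to the rest of the network by one edge to $u$ and one edge to $v$. It comes with a set of *rest states*, each having a *phase* $s\in\{0,1\}$. We require the following for a rest state of phase $s$, however $x_v$ changes.

1. The vertex $v$ receives $s$ from the line. If $x_u=s$, then no vertex of the line can flip.
2. If $x_u=1-s$ and $u$ does not flip, then every maximal flip sequence in the line ends in a rest state of phase $1-s$. The neighbor of $v$ flips only once, in the last step. We call such a sequence a *pass*.

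By Lemma 6, a positive link is a line.

### 5.2 The payload

We first turn a circuit of NAND gates into a *module*. The inputs of a module are the output gates of another module, its *source*.

For a gate with arguments $p$ and $q$, take two splits $S$ and $S'$, and two merges $M$ and $M'$. The split $S$ has latches $P_0,P_1$, and the split $S'$ has latches $Q_0,Q_1$. Add the links
$$
P_1\to S',\qquad P_0\to M,\qquad Q_0\to M,\qquad M\to\cdots\to M',\qquad Q_1\to\cdots\to M'.
$$
The dots stand for possibly empty sequences of relays, joined by links. The relays after $M$ are the *$1$-taps* of the gate, and those after $Q_1$ are its *$0$-taps*. The latch $P_b$ is joined by a weak edge to a $b$-tap of $p$, and the latch $Q_b$ to a $b$-tap of $q$. We create one tap for each such edge.

Order the gates topologically, and link the vertex $M'$ of each gate to the split $S$ of the following gate. The first split is the *entry* of the module, and the last merge is its *exit*.

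An input $y$ determines a *route* from the entry to the exit. At each split, the route takes the latch whose index is the value of the corresponding argument. It includes all vertices of the links that it traverses. The module is *empty* if all its vertices are off. It *holds* $y$ if exactly the vertices of this route are on. In this case, the $b$-taps of a gate are on if and only if the gate has the value $b$. Also, the vertex $M$ of a gate has the value of that gate.

**Lemma 14.**

1. *If a module is empty and its entry receives $0$, then none of its vertices can flip.*
2. *Suppose a module is empty and its entry receives $1$. Suppose its source holds an input with result $y$, and does not change. Then every maximal flip sequence in the module switches on the route of $y$, with the exit last.*
3. *Suppose a module holds $y$, and every tap of its source that it reads and that is on agrees with $y$. If the entry receives $1$, then no vertex of the module can flip. If the entry receives $0$, then every maximal flip sequence switches off the route, with the exit last. Both statements remain true if taps of the source are switched off at any time.*

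*Proof.* A latch that is off stays off while its split is off, which gives statement 1.

For statement 2, follow the route. By Lemma 6, each link flips completely before the vertex at its end can flip. When a split is switched on, the taps of its argument already have their final values. So exactly the correct latch is switched on.

For statement 3, a latch on the route has out $=1$. So it stays on until its split is switched off, and then it is switched off. The other latch of this split has out $=0$ and weak $=0$, so it stays off. Finally, a merge on the route receives $1$ through only one of its links, so it follows the route. ∎

The *payload* consists of three modules $A$, $B$, and $C$. The module $A$ computes $\operatorname{next}$ and has source $C$. The modules $B$ and $C$ compute the identity by double negation, and have sources $A$ and $B$, respectively. We connect them by links as follows, where the two marked links are negative:
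$$
u\longrightarrow A\overset{-}{\longrightarrow}C\overset{-}{\longrightarrow}B\longrightarrow v .
$$
In a rest state, the vertices of each of these four links have the value of the vertex that the link leaves, where $u$ counts as having the value of the phase. The modules are in one of the following states.

- In phase $0$, the modules $A$ and $B$ are empty, and $C$ holds some $y$. The *stored solution* is $y$.
- In phase $1$, the module $C$ is empty, $A$ holds some $y$, and $B$ holds $\operatorname{next}(y)$. The stored solution is $\operatorname{next}(y)$.

**Lemma 15.** *The payload is a line. A pass from phase $0$ applies $\operatorname{next}$ to the stored solution, and a pass from phase $1$ leaves it unchanged.*

*Proof.* Lemmas 6 and 14 give the first condition of Definition 13. In a pass from phase $0$, first $A$ is filled from $C$, then $C$ is emptied, and then $B$ is filled from $A$. In a pass from phase $1$, first $A$ is emptied, then $C$ is filled from $B$, and then $B$ is emptied.

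Each of these steps begins only after the previous one has ended. Whenever a module is being filled, its source is full and does not change, and the module that reads from it is empty. So the hypotheses of Lemma 14 hold throughout. ∎

### 5.3 The clock

Let $L_0$ be the payload. Given $L_k$, we construct $L_{k+1}$ as follows. Take drivers $a_1,a_2,a_3$, wait vertices $b_1,b_2,b_3$, a majority vertex $c$, and a relay $d$. Add the links
$$
u\to a_1\to b_1\to a_2\to b_2\to a_3\to b_3\to v,
$$
and insert $L_k$ as a line from $c$ to $d$. Connect each $a_i$ to $c$ by a single edge, and join $d$ to each $b_i$ by a weak edge. These edges are negative for $i=2$, and positive otherwise.

In a rest state of phase $s$, all new vertices have the value $s$, and $L_k$ is in a rest state of phase $s$. The connections are acyclic, and the single and weak edges form a forest, as promised in Section 5.1.

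**Lemma 16.** *$L_{k+1}$ is a line, and each of its passes contains exactly three passes of $L_k$, one after another.*

*Proof.* In a rest state with $x_u=s$, the vertex $c$ receives $(s,1-s,s)$, and each $b_i$ has in $=$ out $=s$. So no vertex can flip.

Now let $x_u=1-s$. We show for $i=1,2,3$ that the flip of $a_i$ causes one pass of $L_k$, which ends before $b_i$ flips. After the flips of $a_1$, $a_2$, and $a_3$, the vertex $c$ receives
$$
(1-s,\,1-s,\,s),\qquad (1-s,\,s,\,s),\qquad (1-s,\,s,\,1-s),
$$
respectively. So $c$ flips each time. This starts a pass of $L_k$, after which $d$ flips.

Just before the $i$-th flip of $d$, the vertex $b_i$ receives $s$ from $d$. After this flip, it receives $1-s$. It cannot flip before $a_i$ does, since until then in $=$ out $=s$. Hence $b_i$ can flip exactly when the link from $a_i$ has flipped completely and $d$ has flipped for the $i$-th time.

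Afterwards, $d$ does not change again before the link leaving $b_i$ has flipped completely. From then on, $b_i$ has in $=$ out $=1-s$, so it does not flip back. When the link leaving $b_3$ has flipped completely, we have reached a rest state of phase $1-s$. ∎

The machine is the line $L_{m+1}$, leading from a vertex $u$ to a relay $v$. The vertex $u$ has weight $1$ and threshold $-1$, so it always wants to be on. In the *initial state for $y$*, the vertex $u$ is on, $v$ is off, and the line is at rest in phase $0$ with stored solution $y$.

By Lemmas 15 and 16, every maximal flip sequence from this state contains exactly $3^{m+1}$ passes of the payload. So it applies $\operatorname{next}$ at least $2^m$ times. Since $f$ takes at most $2^m$ values, the final stored solution is a local optimum of $I$.

### 5.4 Proof of Theorem 2

Let $h(I)$ be the instance that Lemma 5 yields for the disjoint union of the certifier and the machine. Every cut $q$ of $h(I)$ assigns values to the vertices of both networks.

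Define a string $\sigma(q)$ as follows. If the exit of $B$ is on, read the merges $M$ of the output gates of $B$. Otherwise, read those of $C$. If the payload is at rest, then $\sigma(q)$ is the stored solution.

We put $g(q)=\sigma(q)$, with one exception. If $q$ is a local optimum of $h(I)$ and $\sigma(q)$ is not a local optimum of $I$, then $g(q)$ is the solution that the certifier provides by Section 4.5. So $g$ is computable in polynomial time, and it maps local optima to local optima.

For a solution $y$, let $q_y$ be the normal cut in which the certifier is off and the machine is in the initial state for $y$. Call a cut *reachable* if it can be obtained from some $q_y$ by improving flips. Let $\mathcal R$ consist of all local optima, and all reachable cuts in which the payload is at rest.

Flips in the certifier do not affect the machine. So in a reachable local optimum the machine has finished, the payload is at rest, and the stored solution is a local optimum of $I$. Hence $g(q)$ is the stored solution for every reachable $q\in\mathcal R$.

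Condition 1 of Definition 4 holds by the choice of $\mathcal R$, and condition 2 holds because $g(q_y)=y$. For condition 3, consider a path of positive length from $q\in\mathcal R$ to $q'\in\mathcal R$ with no inner vertex in $\mathcal R$. Then $q$ is not a local optimum, so $q$ and $q'$ are both reachable. The payload is at rest after each of its passes, so the path contains at most one pass. By Lemma 15, $g(q')$ equals $g(q)$ or $\operatorname{next}(g(q))$.

Thus the reduction is tight. The remaining statements of the theorem follow from the facts in Section 2.1. ∎

## 6 Conclusion

We have shown that Node-Max-Cut/Flip is tightly PLS-complete on graphs of maximum degree four. Together with Poljak's bound for degree three, this classifies the problem for every bound on the degree, and the classification is the same as for arbitrary edge weights.

Our instances have exponentially large weights, which is necessary for long flip sequences. The rings also depend on weights that differ by exponentially small relative amounts. Our construction therefore does not answer the questions in [FKL+20] about approximate equilibria and the smoothed complexity of Node-Max-Cut.
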